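\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}

\begin{document}

\title{The exact approximation threshold of subset $k$-connectivity\\
in terms of the number of terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the subset $k$-connectivity problem we seek a cheapest subgraph in which every two of $t$ given terminals are joined by $k$ openly disjoint paths. Solving a minimum cost flow problem separately for each pair gives approximation ratio $\binom t2$. We prove that this folklore algorithm is optimal: for every fixed $t\ge3$ and $\eps>0$, it is NP-hard to achieve ratio
\[
\binom t2-\eps ,
\]
even with unit costs. The previous lower bounds were $\Omega(t/\log t)$, and $\Omega(t)$ under a planted clique hypothesis. More generally, for \emph{every} fixed pattern of $h\ge2$ demand pairs, undirected or directed, the approximation threshold of vertex-connectivity network design is exactly $h$. In particular, it is exactly the number of terminals for rooted $k$-connectivity and for $k$-connected directed Steiner tree. Under the Exponential Time Hypothesis, the bound $\binom t2-\eps$ persists for $t$ up to $n^{c/\log\log n}$.

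For larger numbers of terminals we prove an unconditional bound. Whenever $t\le k/2$, the standard LP has integrality gap $\Omega(\min\{t^2,k/\log^2k\})$ on graphs with $O(k)$ vertices. Hence its gap on $n$-vertex graphs is $n$, up to a factor $O(\log^2 n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We determine how well the \emph{minimum cost subset $k$-connected subgraph problem} can be approximated when the number of terminals is fixed. The input of this problem, which we call subset $k$-connectivity, is an $n$-vertex graph with edge costs, a set $T$ of $t$ terminals and an integer $k$. A solution is a subgraph that has $k$ openly disjoint paths between every two terminals, and we want a cheapest one. The case $k=1$ is the Steiner tree problem. The case $t=2$ is a minimum cost flow problem.

The second special case suggests an algorithm: find an optimal solution for each pair of terminals, and return the union. This folklore algorithm has ratio $\binom t2$. It makes no attempt to let two pairs share an edge, so one expects that it can be improved. When there are many terminals, it can. Laekhanukit~\cite{L15} obtained ratio $O(k\log^2k)$ for $t\ge2k$ and $O(k\log k)$ for $t\ge k^2$, and Nutov~\cite{N12b} extended the ratio $O(k\log k)$ to $t\ge(1+\Omega(1))k$. Both algorithms use the fact that a separator with fewer than $k$ vertices misses many terminals. For small $t$, both papers fall back on the folklore algorithm. Laekhanukit pointed out that having few terminals does not seem to make the problem easier, and gave evidence that the hardest instances have at most about $k$ of them.

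The known lower bounds leave a quadratic gap here. Liao, Chen, Laekhanukit and Zhang~\cite{LCLZ} considered the \emph{rooted} problem, in which the paths run from one root to each terminal. They proved hardness $\Omega(t/\log t)$ unless $\mathrm{NP}=\mathrm{ZPP}$, and $\Omega(t)$ under the Strongish Planted Clique Hypothesis. These bounds carry over to subset $k$-connectivity by a reduction in~\cite{L15}. This route cannot give more than $t$, because the rooted problem has a $t$-approximation. Moreover, the $\binom t2$ requirements of the subset problem are equal and have common endpoints, so they might well be redundant. For edge-disjoint paths, any $t-1$ of them that form a tree imply all the others.

We show that for openly disjoint paths there is no such redundancy to exploit. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm improves on the folklore ratio by even an additive $\eps$, for any fixed $t\ge 3$. The same is true for every other pattern of demand pairs. Some of the resulting thresholds are
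\[
\begin{array}{ll}
\text{subset $k$-connectivity:} & t(t-1)/2,\\
\text{directed subset $k$-connectivity:} & t(t-1),\\
\text{rooted $k$-connectivity, undirected or directed:} & t,\\
\text{vertex-connectivity survivable network design with $h$ pairs:}\quad & h.
\end{array}
\]
The structural reason is that $h$ demand pairs, arranged in any way, can simulate $h$ unrelated flow problems on $h$ different graphs whose edges are paid for jointly. It follows also that the subset and rooted problems are each as hard to approximate as the general survivable network design problem.

In our hard instances $k$ is much larger than $t$. We therefore also study the range $\sqrt k\le t\le k/2$, which lies within the range singled out in~\cite{L15}. There the same simulation gives an integrality gap of $\Omega(k/\log^2k)$ for the standard LP, on graphs with only $O(k)$ vertices.

\medskip\noindent{\bf Related Work.}
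Kortsarz, Krauthgamer and Lee~\cite{KKL} proved that subset $k$-connectivity is hard to approximate within $2^{\log^{1-\eps}n}$, unless NP has quasi-polynomial time algorithms. For vertex-connectivity survivable network design (VC-SNDP), where the requirements are arbitrary and at most $k$, Chakraborty, Chuzhoy and Khanna~\cite{CCK} proved hardness $k^{\Omega(1)}$ and an integrality gap of $\widetilde\Omega(k^{1/3})$. Cheriyan, Laekhanukit, Naves and Vetta~\cite{CLNV} proved hardness $k^{\Omega(1)}$ for the rooted problem. They also studied the integrality gap of its directed version, and showed that this version is APX-hard with two terminals. Laekhanukit~\cite{L14} obtained hardness $t^{1/4-\eps}$ for the rooted problem. Minzer and Zheng~\cite{MZ} obtained $k^{1/5-\eps}$ for the rooted problem and $k^{1/3-\eps}$ for VC-SNDP.

On the algorithmic side, Nutov~\cite{N12a} gave ratio $O(k\log k)$ for the undirected rooted problem, and Chuzhoy and Khanna~\cite{CK} gave $O(k^3\log n)$ for VC-SNDP. Grandoni and Laekhanukit~\cite{GL} treated the directed rooted problem with $k=2$. In undirected graphs, ratio $2$ is achievable if the paths need only be edge-disjoint~\cite{J}, or if they must be edge-disjoint and may share terminals but no other vertices~\cite{FJW}.

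\section{Preliminaries and Results}
\label{sec:prelim}

Costs are nonnegative, logarithms are binary, and $[m]=\{1,\dots,m\}$. Distinct paths with the same two ends are \emph{openly disjoint} if they have no other vertex in common.

A \emph{demand graph} is a simple graph $D$ without isolated vertices. In the \emph{$D$-connectivity problem} we are given a graph $G=(V,E)$ with edge costs, an identification of $V(D)$ with a set $T\subseteq V$, and an integer $k$. We must find a cheapest subgraph that has $k$ openly disjoint $s,s'$-paths for every edge $ss'$ of $D$. In the directed problem, $D$, $G$ and the paths are directed. Subset $k$-connectivity is the case where $D$ is complete. Rooted $k$-connectivity with $t$ terminals is the case where $D$ is a star with $t$ leaves. Its directed version is also called the $k$-connected directed Steiner tree problem. If $D$ has $h$ edges, then the folklore algorithm has ratio $h$, since the optimum for one pair is at most the optimum of the whole instance.

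Our only tool from complexity theory is the PCP theorem combined with parallel repetition. We state it for the usual clause-versus-variable game, in which a label of a clause is one of its seven satisfying assignments.

\begin{theorem}[\cite{AS,ALMSS,Raz}]
\label{thm:pcp}
There are a constant $\gamma>0$ and a polynomial-time algorithm that maps a 3CNF formula $\varphi$ to a bipartite graph $(U,U',\calE)$ and surjections $\pi_e:[7]\to\{0,1\}$, $e\in\calE$, with the following properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then there are $\sigma:U\to[7]$ and $\sigma':U'\to\{0,1\}$ such that $\pi_e(\sigma(u))=\sigma'(u')$ for every edge $e=uu'$.
\item[(ii)] Suppose $\varphi$ is unsatisfiable. Let $d\ge1$, $f:U^d\to[7]^d$ and $f':(U')^d\to\{0,1\}^d$. For independent uniformly random edges $e_j=u_ju'_j$, $j\in[d]$,
\[
\Pr\big[\,\pi_{e_j}(f(u_1,\dots,u_d)_j)=f'(u'_1,\dots,u'_d)_j\text{ for all }j\,\big]\le2^{-\gamma d}.
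\]
\end{enumerate}
\end{theorem}

Our main result gives the threshold for every demand graph.

\begin{theorem}
\label{thm:main}
Fix an undirected or directed demand graph $D$ with $h\ge2$ edges, and fix $\eps\in(0,1)$. It is NP-hard to approximate the $D$-connectivity problem within $h-\eps$, even with unit costs. In particular, for every fixed $t\ge3$, it is NP-hard to approximate subset $k$-connectivity with $t$ terminals within $\binom t2-\eps$.
\end{theorem}

As $t$ is fixed, the theorem also excludes running time $n^{g(t)}$, for every function $g$. Under the Exponential Time Hypothesis (ETH)~\cite{IP}, the number of terminals may grow almost polynomially.

\begin{theorem}
\label{thm:eth}
Assume ETH. There is a constant $c>0$ for which the following holds. Let $\eps\in(0,1)$, and let $t(n)$ be computable in time polynomial in $n$, with $3\le t(n)\le n^{c/\log\log n}$ for large $n$. Then no polynomial-time algorithm achieves ratio $\binom{t(n)}2-\eps$ for subset $k$-connectivity on $n$-vertex instances with $t(n)$ terminals.
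\end{theorem}

The proofs pass through an intermediate problem. An instance of the \emph{simultaneous flow problem} has a set $I$ of \emph{items} with costs, and loopless multigraphs $N_1,\dots,N_h$, called \emph{networks}. Every network has edge set $I$, but the ends of an item in different networks are unrelated. Network $N_p$ has a source, a different vertex as its sink, and an integer requirement $0\le r_p\le|I|$. A set $S\subseteq I$ is feasible if, for every $p$, it contains $r_p$ openly disjoint source--sink paths of $N_p$. We want a cheapest feasible set.

\begin{theorem}
\label{thm:universal}
Given a simultaneous flow instance with $h$ networks and any undirected demand graph $D$ with $h$ edges, one can construct in polynomial time an instance of $D$-connectivity with the following properties. It has one edge for each item, of the same cost, and all its other edges have cost zero. A set of items is feasible if and only if the corresponding edges, together with these other edges, form a feasible subgraph.
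\end{theorem}

VC-SNDP is the case of simultaneous flow in which all networks are the same graph. So VC-SNDP with $h$ pairs reduces, with no loss in the ratio, to rooted $k$-connectivity with $h$ terminals. After adding networks with requirement zero, it also reduces to subset $k$-connectivity with any number $t$ of terminals such that $\binom t2\ge h$.

The standard LP for subset $k$-connectivity minimizes $\sum_ec_ex_e$ over $x\in[0,1]^E$ subject to
\begin{equation}
\label{eq:lp}
\sum_{e\in\delta(X,Y)}x_e\ \ge\ k-|V\setminus(X\cup Y)|
\end{equation}
for all disjoint $X,Y\subseteq V$ that both contain a terminal. Here $\delta(X,Y)$ is the set of edges between $X$ and $Y$.

\begin{theorem}
\label{thm:gap}
For all $t$ and $k$ with $2\le t\le k/2$, there is an instance of subset $k$-connectivity with $t$ terminals and $O(k)$ vertices on which the standard LP has integrality gap $\Omega(\min\{t^2,k/\log^2k\})$. The largest gap on $n$-vertex instances is between $\Omega(n/\log^2n)$ and $O(n)$.
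\end{theorem}

Several ingredients of the proofs come from earlier work. Disabling a vertex by forcing a free path through it is the padding technique of~\cite{KKL}, also used in~\cite{CCK,CLNV}. Letting one terminal check many constraints at once is done in~\cite{L14,LCLZ}. The assignment of questions by codewords in Lemma~\ref{lem:networks}, and its pairwise soundness, are from Feige's multi-prover system~\cite{Feige}. There are three new ingredients. The first is a padding gadget that responds to a \emph{pair} of terminals (Lemma~\ref{lem:switch}). The second is an encoding of the provers as networks on one common edge set, which loses nothing in the ratio. The third is the use of the gadget to program permutation networks.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:hard} proves Theorem~\ref{thm:universal} and then Theorems~\ref{thm:main} and~\ref{thm:eth}. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}, and depends only on Section~\ref{sec:switch}.

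\section{The approximation threshold}
\label{sec:hard}

We first build graphs in which each pair of terminals can use only its own part of the wiring. We then construct $h$ networks that have a common source--sink path if a given formula is satisfiable, and only almost disjoint ones if it is not.

\subsection{Switchboards}
\label{sec:switch}

A pair $s,s'$ can be kept from making further use of a vertex $w$ by joining $w$ to both $s$ and $s'$ and raising the requirement by one. This fails when pairs overlap. If $w$ must be usable by $s,s'$ but not by $s,s''$, then the edge $sw$, added for the second pair, is a shortcut for the first. We avoid this by joining terminals to $w$ through intermediate vertices.

Let $T$ be a set of $t\ge2$ terminals and let $\kappa\ge1$. A \emph{switchboard} consists of
\begin{itemize}
\item a simple graph $W$ with edge costs, disjoint from $T$, and a set $\Sigma\subseteq V(W)$ of \emph{switches};
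\item for each $s\in T$, a set $A(s)\subseteq V(W)\setminus\Sigma$ of $\kappa$ \emph{poles} (these sets may intersect);
\item for each switch $w$, a partition $\calP_w$ of $T$.
\end{itemize}
A switch $w$ is \emph{open} for two terminals if they lie in the same class of $\calP_w$, and \emph{closed} for them otherwise.

We extend $W$ to a graph $G_W$ as follows. Add $T$ and make it a clique. Join every terminal to its poles. For every switch $w$ and every class $C\in\calP_w$, add a vertex $z_{w,C}$, called a \emph{port}, and join it to $w$ and to all terminals in $C$. Let $E_0$ be the set of added edges, and give them cost zero. Put
\[
k=|\Sigma|+t-1+\kappa .
\]

\begin{lemma}[Switching Lemma]
\label{lem:switch}
Let $F\subseteq E(W)$, and let $s,s'$ be distinct terminals. Then $F\cup E_0$ contains $k$ openly disjoint $s,s'$-paths if and only if $(V(W),F)$ has $\kappa$ vertex-disjoint paths from $A(s)$ to $A(s')$ that avoid all switches closed for $s,s'$. Paths with one vertex are allowed.
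\end{lemma}

\begin{proof}
Suppose the $\kappa$ paths exist, and extend each of them to $s$ and $s'$. Add the edge $ss'$, and the $t-2$ paths $s,u,s'$ for $u\in T\setminus\{s,s'\}$. For each switch $w$, let $C\ni s$ and $C'\ni s'$ be classes of $\calP_w$. Add the path $s,z_{w,C},s'$ if $C=C'$, and the path $s,z_{w,C},w,z_{w,C'},s'$ otherwise. The added paths use no vertices of $W$ other than closed switches. So we have $k$ openly disjoint paths.

For the converse, let $X$ consist of $T\setminus\{s,s'\}$ and one vertex for each switch $w$. This vertex is $w$ if $w$ is closed, and is the port $z_{w,C}$ with $s,s'\in C$ if $w$ is open. Then $|X|=k-\kappa-1$. Among $k$ openly disjoint $s,s'$-paths, at least $\kappa$ therefore avoid $X$ and differ from the edge $ss'$. Let $P$ be one of them.

Suppose $P$ contains a port $z_{w,C}$. The two neighbors of the port on $P$ belong to $\{w,s,s'\}$, so $C$ contains $s$ or $s'$. It does not contain both, because $z_{w,C}\notin X$. Hence $w$ is closed and lies in $X$. This leaves the port with only one possible neighbor on $P$, a contradiction.

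Thus the interior of $P$ is a path of $(V(W),F)$ that avoids the closed switches. It runs from $A(s)$ to $A(s')$, since the only neighbors of a terminal in $W$ are its poles. The interiors of the $\kappa$ paths are vertex-disjoint.
\end{proof}

\subsection{A reduction from the simultaneous flow problem}
\label{sec:universal}

We prove Theorem~\ref{thm:universal}. Let $T=V(D)$, index the networks by the edges of $D$, and let $\kappa=\max\{1,\max_pr_p\}$. We construct a switchboard. Each terminal $s$ gets its own poles $s_1,\dots,s_\kappa$. Each item $i$ gets two new vertices $i^-,i^+$ and an edge $i^-i^+$ with the cost of $i$.

Let $p=ss'$ be an edge of $D$. To \emph{$p$-link} two vertices means to join them by a path of two zero-cost edges through a new switch, whose partition consists of $\{s,s'\}$ and singletons. This switch is open for $s,s'$ and closed for all other pairs. We represent the source of $N_p$ by the poles $s_1,\dots,s_{r_p}$, its sink by the poles $s'_1,\dots,s'_{r_p}$, and each of its other vertices by one new vertex. Fix any orientation of $N_p$. For each item $i$, oriented from $u$ to $v$ in $N_p$, we $p$-link every representative of $u$ to $i^-$, and we $p$-link $i^+$ to every representative of $v$. Finally, we $p$-link $s_j$ to $s'_j$ for $r_p<j\le\kappa$.

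Doing this for all $p$ gives a switchboard $W$ of polynomial size. We output $G_W$ with the requirement $k$ of Section~\ref{sec:switch}.

Let $S\subseteq I$, and let $F$ consist of all links and the edges $i^-i^+$ with $i\in S$. Fix $p=ss'$ and delete the switches closed for this pair. Only the $p$-links remain. The $\kappa-r_p$ links from $s_j$ to $s'_j$ are now separate components. By Lemma~\ref{lem:switch}, the pair $p$ is satisfied exactly when there are $r_p$ vertex-disjoint paths from the representatives of the source to those of the sink.

If $S$ contains $r_p$ openly disjoint source--sink paths of $N_p$, then we obtain such paths by running the $j$th one from $s_j$ to $s'_j$. Conversely, suppose that such paths exist. Every representative of the source or sink is an end of one of them, so none is an inner vertex. Consequently, a path that enters $i^-$ or $i^+$ by a link must next traverse $i^-i^+$, and then $i\in S$. So the paths project to $r_p$ source--sink paths of $N_p$ within $S$, with no common item or inner vertex. This proves Theorem~\ref{thm:universal}. \qed

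\subsection{Networks with a common path or with almost disjoint paths}
\label{sec:networks}

A \emph{read-once formula} on $I$ is built from $\wedge$ and $\vee$ and uses every item exactly once as a variable. It defines a network with edge set $I$: a variable is a single edge oriented from source to sink, $\wedge$ is series composition, and $\vee$ is parallel composition. By induction on the formula, the following are equivalent for $S\subseteq I$: the set $S$ satisfies the formula; $S$ contains a directed source--sink path; $S$ contains a source--sink path when orientations are ignored.

\begin{lemma}
\label{lem:networks}
Given a 3CNF formula $\varphi$ of size $N\ge2$, an integer $h\ge2$ and $\eps\in(0,1)$, one can construct in time $N^{O(\log(h/\eps))}$ an integer $B\ge1$ and read-once formulas $\Phi_1,\dots,\Phi_h$ on a common set of items, such that
\begin{enumerate}
\item[(i)] if $\varphi$ is satisfiable, then some set of $B$ items satisfies every $\Phi_p$;
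\item[(ii)] otherwise, every set that satisfies all the $\Phi_p$ has at least $(h-\eps/2)B$ items.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:pcp}, and let
\[
\ell=\big\lceil\max\{6\log h,\ (8/\gamma)\log(h^2/\eps)\}\big\rceil .
\]
A Hamming ball of radius $\ell/4$ in $\{0,1\}^\ell$ has at most $2^{5\ell/6}$ points, and $2^{\ell/6}\ge h$. So we can greedily find, in time $2^{O(\ell)}$, sets $J_1,\dots,J_h\subseteq[\ell]$ whose pairwise symmetric differences have size at least $\ell/4$.

Let $R=\calE^\ell$, $B=|R|$ and $I=R\times[7]^\ell$. Write $\rho\in R$ as $(e_1,\dots,e_\ell)$, with $e_j=u_ju'_j$. For $p\in[h]$ and an item $(\rho,\lambda)$, define the \emph{question} $q_p(\rho)$ and the \emph{answer} $a_p(\rho,\lambda)$ coordinatewise by
\[
q_p(\rho)_j=\begin{cases}u_j&j\in J_p,\\ u'_j&j\notin J_p,\end{cases}
\qquad\qquad
a_p(\rho,\lambda)_j=\begin{cases}\lambda_j&j\in J_p,\\ \pi_{e_j}(\lambda_j)&j\notin J_p.\end{cases}
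\]
Put
\[
\Phi_p\ =\ \bigwedge_{q\in q_p(R)}\ \ \bigvee_{a}\ \ \bigwedge_{\rho:\ q_p(\rho)=q}\ \ \bigvee_{\lambda:\ a_p(\rho,\lambda)=a}\ (\rho,\lambda),
\]
where $a$ ranges over $[7]^{J_p}\times\{0,1\}^{[\ell]\setminus J_p}$. No gate is empty, since the maps $\pi_e$ are surjective. An item determines its question and its answer, so it occurs exactly once in $\Phi_p$. The construction takes time $N^{O(\ell)}$.

\medskip\noindent{\bf Completeness:}
Take $\sigma,\sigma'$ from Theorem~\ref{thm:pcp}(i). For each $\rho\in R$, choose the item $(\rho,\lambda)$ with $\lambda_j=\sigma(u_j)$ for all $j$. Its answer $a_p(\rho,\lambda)$ is obtained by applying $\sigma$ and $\sigma'$ to the coordinates of $q_p(\rho)$. So the answer depends only on the question, and these $B$ items satisfy $\Phi_p$ for every $p$.

\medskip\noindent{\bf Soundness:}
Let $\varphi$ be unsatisfiable, and let $S$ satisfy all the $\Phi_p$. For each $p$, there are then a function $f_p$ from questions to answers and items $(\rho,\lambda^p(\rho))\in S$, one for each $\rho\in R$, with
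\[
a_p(\rho,\lambda^p(\rho))=f_p(q_p(\rho)).
\]
Consider $p\ne p'$. Exchanging them if necessary, we may assume that $J=J_p\setminus J_{p'}$ has at least $\ell/8$ elements. Choose $\rho$ uniformly, and condition on the edges $e_j$ with $j\notin J$. Now $f_p(q_p(\rho))$ is a function of $(u_j)_{j\in J}$, and $f_{p'}(q_{p'}(\rho))$ is a function of $(u'_j)_{j\in J}$. If $\lambda^p(\rho)=\lambda^{p'}(\rho)$, then
\[
\pi_{e_j}\big(f_p(q_p(\rho))_j\big)=f_{p'}(q_{p'}(\rho))_j\qquad\text{for all }j\in J.
\]
Theorem~\ref{thm:pcp}(ii), with $d=|J|$, therefore gives
\[
\Pr_\rho\big[\lambda^p(\rho)=\lambda^{p'}(\rho)\big]\le2^{-\gamma\ell/8}\le\eps/h^2 .
\]
The number of distinct vectors among $\lambda^1(\r\rho),\dots,\lambda^h(\rho)$ is at least $h$ minus the number of equal pairs. Summing over $\rho$, we get
\[
|S|\ \ge\ \Big(h-\binom h2\frac{\eps}{h^2}\Big)B\ \ge\ (h-\eps/2)B. \qedhere
\]
\end{proof}

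\subsection{Undirected graphs}
\label{sec:undirected}

We prove the undirected case of Theorem~\ref{thm:main}. Turn the formulas of Lemma~\ref{lem:networks} into networks. Give each network requirement $1$ and each item cost $1$, and apply Theorem~\ref{thm:universal}. We obtain a feasible instance of $D$-connectivity with costs in $\{0,1\}$. Its optimum is at most $B$ if $\varphi$ is satisfiable, and at least $(h-\eps/2)B$ otherwise. For fixed $h$ and $\eps$ the reduction takes polynomial time, so ratio $h-\eps$ is NP-hard.

To obtain unit costs, let $\mu$ be the number of edges and let $Z=\lceil2h\mu/\eps\rceil$. Replace each item edge by a path of $Z$ edges, and give every edge cost $1$. Such a path is useful only if all its edges are bought. Hence the two bounds become $ZB+\mu\le(1+\frac{\eps}{2h})ZB$ and $(h-\eps/2)ZB$. Their ratio still exceeds $h-\eps$. \qed

\subsection{Directed graphs}
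\label{sec:directed}

A directed demand graph may contain both $(s,s')$ and $(s',s)$, so the switches must now distinguish ordered pairs. Build $W$ from the networks of Lemma~\ref{lem:networks} as in Section~\ref{sec:universal}, with one network for each arc of $D$. Use the source-to-sink orientations. Here $\kappa=1$, and a switch on a $p$-link is declared open for the ordered pair $p$ only.

Replace each edge of $W$ by two opposite arcs, each with the cost of that edge. Add $T$ and the following zero-cost arcs:
\begin{itemize}
\item all arcs between terminals, and both arcs between each terminal and its pole;
\item for each switch $w$, open for $(s,s')$, the arcs $sz_w$, $z_ws'$, $z_ww$ and $wz_w$, where $z_w$ is a new port;
\item for the same switch, the arcs $uw$ for $u\in T\setminus\{s\}$ and $wv$ for $v\in T\setminus\{s'\}$.
\end{itemize}
Let $k=|\Sigma|+t$. We claim that a subgraph containing these arcs has $k$ openly disjoint paths from a terminal $u$ to a terminal $v$ if and only if it has a directed path within $W$, from the pole of $u$ to the pole of $v$, that avoids the switches closed for $(u,v)$.

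Such a path extends to one $u,v$-path. The arcs between terminals give $t-1$ more. A switch $w$ that is open for $(s,s')$ gives the path
\[
\begin{array}{llll}
u,z_w,v&\text{if }u=s,\ v=s';\qquad& u,z_w,w,v&\text{if }u=s,\ v\ne s';\\
u,w,z_w,v&\text{if }u\ne s,\ v=s';& u,w,v&\text{if }u\ne s,\ v\ne s'.
\end{array}
\]
This path uses $w$ only if $w$ is closed for $(u,v)$. So all $k$ paths are openly disjoint.

Conversely, let $X$ consist of $T\setminus\{u,v\}$, the switches closed for $(u,v)$, and the ports of the switches open for $(u,v)$. Since $|X|=k-2$, one of the $k$ paths, say $P$, avoids $X$ and is not the arc $uv$. Suppose $P$ contains a port $z_w$, where $w$ is open for $(s,s')$. As $z_w\notin X$, we have $(s,s')\ne(u,v)$ and $w\in X$. But then $P$ contains the subpath $s,z_w,s'$, which forces $(s,s')=(u,v)$. So $P$ contains no port. Every arc from $u$ to a switch, or from a switch to $v$, involves a switch closed for $(u,v)$. Hence $P$ enters and leaves $W$ at the two poles, and the claim follows.

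If $\varphi$ is satisfiable, then we buy all zero-cost arcs, and the arcs $i^-i^+$ for the $B$ items of Lemma~\ref{lem:networks}(i). This is feasible, because a directed source--sink path of any network traverses its items from $i^-$ to $i^+$. On the other hand, in any feasible solution, the items for which at least one arc is bought satisfy all the formulas. So the bounds $B$ and $(h-\eps/2)B$ hold again, and unit costs are obtained as before. This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip\noindent{\bf Remark:}
The threshold $t$ also holds for the arc-disjoint version of $k$-connected directed Steiner tree. Apply the standard reduction to the instance with costs in $\{0,1\}$: split each vertex $v$ into a zero-cost arc $v^{\rm in}v^{\rm out}$, and use the out-copy of the root and the in-copies of the terminals. The optimum and the number of terminals do not change.

\subsection{A growing number of terminals}
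\label{sec:eth}

We prove Theorem~\ref{thm:eth}. Let $\varphi$ have $\nu$ variables, and hence size $\nu^{O(1)}$. Put $n=2^{\lceil\sqrt\nu\rceil}$ and $t=t(n)$. Then $\log t=O(c\sqrt\nu/\log\nu)$. Apply the reduction of Section~\ref{sec:undirected} to the complete demand graph on $t$ terminals. Its running time, and so the number of vertices that it creates, is at most
\[
\nu^{O(\log(t/\eps))}=2^{O(c\sqrt\nu)}\cdot\nu^{O(\log(1/\eps))},
\]
with absolute implied constants. If $c$ is a small enough absolute constant, this is at most $n$ for large $\nu$. Add isolated vertices until there are exactly $n$. An algorithm as in the theorem would then decide $\varphi$ in time $2^{O(\sqrt\nu)}$, contrary to ETH. \qed

\section{The integrality gap of the standard LP}
\label{sec:gap}

In Section~\ref{sec:universal} each pair had its own switches, which makes $k$ large. Now $m^2$ pairs will share $O(m^2\log^2m)$ switches. For each pair, the wiring will be a composition of permutations chosen alternately by its two terminals.

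Let $m$ be the largest power of two with $2m\le t$ and $64m^2\log^2m\le k$. Then $m^2=\Omega(\min\{t^2,k/\log^2k\})$. We may assume that $m\ge2^{12}$. Otherwise the claimed gap is a constant, and a clique on $k+1$ vertices with unit costs suffices. Put
\[
M=m^2,\qquad L=\log M,
\]
and let $T_1,T_2$ be disjoint sets of $m$ terminals each.

\subsection{Permutations whose trajectories cannot be concentrated}

Suppose we have permutations $\alpha_j^s$ and $\beta_j^{s'}$ of $[M]$, for $j\in[L]$, $s\in T_1$ and $s'\in T_2$. The \emph{$(s,s')$-trajectory} starting at $y_0\in[M]$ is the set
\[
\{(j,y_j):j\in[L]\},\qquad\text{where }y_j=\beta_j^{s'}\big(\alpha_j^s(y_{j-1})\big).
\]
For each pair $(s,s')$, the $M$ trajectories partition $[L]\times[M]$.

\begin{lemma}
\label{lem:perm}
The permutations can be chosen so that every set $S\subseteq[L]\times[M]$ that contains an $(s,s')$-trajectory for each $(s,s')\in T_1\times T_2$ has more than $2^{-9}LM$ elements.
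\end{lemma}

\begin{proof}
Choose all the permutations independently and uniformly. Fix an order on $T_1$. For $s'\in T_2$ and a start vector $\mathbf y=(y_0^s)_{s\in T_1}\in[M]^{T_1}$, define
\[
v_j^s=\alpha_j^s(y_{j-1}^s),\qquad y_j^s=\beta_j^{s'}(v_j^s).
\]
We call this the \emph{run} of $(s',\mathbf y)$. It has $mL$ steps $(j,s)$, which we take in lexicographic order. A step $(j,s)$ is a \emph{repeat} if $v_j^s=v_j^{\tilde s}$ for some $\tilde s<s$. There are $M^m=2^{mL}$ start vectors.

We first bound the number of repeats. Fix $s'$ and $\mathbf y$, and condition on all the $\beta$'s. A run evaluates each $\alpha_j^s$ only once, so $v_j^s$ is uniform given the earlier steps. Each step is thus a repeat with conditional probability at most $m/M=1/m$. The probability of at least $mL/4$ repeats is at most $2^{mL}m^{-mL/4}\le2^{-2mL}$. By a union bound, with probability at least $1-m2^{-mL}>1/2$, every run has fewer than $mL/4$ repeats.

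Next, condition instead on all the $\alpha$'s. Fix $S$ with $|S|\le2^{-9}LM$, and put $S_j=\{y:(j,y)\in S\}$. Call $j$ \emph{light} if $|S_j|\le2^{-7}M$. At least $3L/4$ indices are light. Let $\mathcal B(S,s')$ be the event that, for some $\mathbf y$, the run of $(s',\mathbf y)$ has fewer than $mL/4$ repeats and satisfies $y_j^s\in S_j$ at every step.

Fix $\mathbf y$, and expose the values of the $\beta_j^{s'}$ as the run needs them. Call a step $(j,s)$ a \emph{trial} if $j$ is light and the step is not a repeat. Whether a step is a trial is determined by the $\alpha$'s and the earlier steps. A trial evaluates $\beta_j^{s'}$ at a new point, when fewer than $m$ of its values are exposed. So it yields $y_j^s\in S_j$ with conditional probability at most
\[
\frac{|S_j|}{M-m}\le2^{-6}.
\]
If $\mathbf y$ witnesses $\mathcal B(S,s')$, then there are at least $mL/2$ trials, and the first $mL/2$ of them all have this outcome. Therefore
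\[
\Pr[\mathcal B(S,s')]\le2^{mL}\cdot2^{-3mL}=2^{-2mL}.
\]
Given the $\alpha$'s, the $m$ events $\mathcal B(S,s')$, $s'\in T_2$, are independent. They all occur with probability at most $2^{-2ML}$. There are at most $2^{ML}$ sets $S$. So the probability that they all occur for some $S$ of size at most $2^{-9}LM$ is at most $2^{-ML}<1/2$.

Hence we can fix permutations for which every run has fewer than $mL/4$ repeats, and no such $S$ exists. If a set $S$ of size at most $2^{-9}LM$ contained a trajectory for every pair, then the starting points of these trajectories would witness $\mathcal B(S,s')$ for every $s'$. This is impossible.
\end{proof}

\subsection{The instance}

We use the rearrangeable network of Bene\v s~\cite{Benes}. For $M=2^L$, it has $2L$ rows of $M$ vertices each. Two consecutive rows are joined by $M/2$ vertex-disjoint \emph{gates}. A gate has two vertices in each of the two rows, and can be set to either of the two matchings between them. For every permutation $\pi$ of $[M]$, there is a setting of the gates that connects vertex $y$ of the first row to vertex $\pi(y)$ of the last row, for all $y$. We represent each of the four possible connections of a gate by a path of two zero-cost edges through a switch. One Bene\v s network then has at most $4ML$ switches.

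The graph $W$ has two poles $a,b$ and $2L$ Bene\v s networks $P_1,Q_1,\dots,P_L,Q_L$. The last row of $P_j$ is identified with the first row of $Q_j$. The pole $a$ is joined at zero cost to the whole first row of $P_1$. For each $(j,y)\in[L]\times[M]$ there is an edge of cost $1$ from vertex $y$ of the last row of $Q_j$. Its other end is vertex $y$ of the first row of $P_{j+1}$ if $j<L$, and is $b$ if $j=L$. We take $\kappa=1$, with pole $a$ for the terminals in $T_1$ and pole $b$ for those in $T_2$.

Take the permutations of Lemma~\ref{lem:perm}. Fix a setting of $P_j$ for each $\alpha_j^s$, and a setting of $Q_j$ for each $\beta_j^{s'}$. For a switch $w$ of $P_j$, one class of $\calP_w$ is
\[
T_2\cup\{s\in T_1:\text{ the setting for }\alpha_j^s\text{ uses }w\}.
\]
The remaining terminals of $T_1$, if any, form a second class. For a switch of $Q_j$ we do the same, with $T_1$ and $T_2$ exchanged and with $\beta_j^{s'}$ in place of $\alpha_j^s$.

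It remains to adjust the parameters. Add $t-2m$ further terminals as copies of one terminal of $T_1$: they have the same pole, and lie in the same class of every partition. So far there are at most $8ML^2\le k/2\le k-t$ switches. Add isolated switches, each with the one-class partition, until $|\Sigma|=k-t$. The graph $G_W$ now has $t$ terminals and requirement exactly $k$. Each switch has at most two ports, so $G_W$ has $O(k)$ vertices.

\subsection{Analysis}

Let $s\in T_1$ and $s'\in T_2$. The switches of the Bene\v s networks that are open for this pair are exactly those used by the settings for $\alpha_j^s$ and $\beta_j^{s'}$. Deleting the closed switches from $W$ leaves $M$ openly disjoint $a,b$-paths and some isolated vertices. The sets of unit-cost edges on these paths are the $M$ trajectories of $(s,s')$. By Lemma~\ref{lem:switch}, a subgraph that contains all zero-cost edges satisfies this pair if and only if it contains one of these trajectories. Lemma~\ref{lem:perm} now shows that every integral solution costs more than $2^{-9}LM$.

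Define $x_e=1$ on zero-cost edges and $x_e=1/M$ on unit-cost edges. This vector has cost $L$. Consider a constraint~\eqref{eq:lp}, and choose terminals $s\in X$ and $s'\in Y$. The constraint holds for the incidence vector of every subgraph with $k$ openly disjoint $s,s'$-paths. If $s$ and $s'$ have the same pole, then the zero-cost edges form such a subgraph, by Lemma~\ref{lem:switch}. Otherwise each of the $M$ trajectories of the pair, together with the zero-cost edges, forms such a subgraph, and $x$ is the average of their incidence vectors. So $x$ is feasible, and the gap exceeds $2^{-9}m^2$. This proves the first statement of Theorem~\ref{thm:gap}. Taking $t=\lceil\sqrt k\rceil$ gives the bound $\Omega(n/\log^2n)$.

The upper bound is ordinary randomized rounding. Given a feasible $x$, buy each edge independently with probability $\min\{1,20nx_e\}$. Suppose a constraint~\eqref{eq:lp} still needs $d\ge1$ edges after those bought with probability $1$ are counted. As $x\le1$, its other edges have total $x$-value at least $d$, so we buy at least $20nd$ of them in expectation. By the Chernoff bound, the constraint fails with probability at most $e^{-20n/8}$. There are at most $3^n$ constraints, so they all hold with probability more than $3/4$. The cost is at most $40n\sum_ec_ex_e$ with probability at least $1/2$. By Menger's theorem, an integral vector that satisfies all constraints is a feasible solution. Hence the gap is at most $40n$, and Theorem~\ref{thm:gap} is proved. \qed

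\section{Conclusions and Discussions}

For every fixed set of demand pairs, treating the pairs separately gives the best ratio achievable in polynomial time, unless $\mathrm P=\mathrm{NP}$. So the quadratic dependence on the number of terminals in the folklore bound for subset $k$-connectivity is necessary, and so is its constant. Any better guarantee must involve another parameter, such as $k$ or $n$.

Our hard instances have $k$ much larger than $t^2$, so they do not determine the best ratio as a function of $k$ alone. When $t$ is a fixed power of $n$, our only lower bound of order $t^2$ is the integrality gap. It holds up to $t=\Theta(\sqrt n/\log n)$, while randomized rounding beats the folklore algorithm once $t$ exceeds a constant times $\sqrt n$. We do not know whether a stronger relaxation can give ratio $n^{1-\delta}$ for some constant $\delta>0$.

\end{document}
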